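# First-order recognition of rings of holomorphic functions, with an application to a question of Rubel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entire functions that satisfy an algebraic differential equation form a subring of the ring of all entire functions. In 1992, Rubel raised the question whether these two rings have the same first-order theory. We show that they do not. We construct a sentence in the language of rings that holds in the ring of holomorphic functions on every plane domain and fails in every algebra of differentially algebraic holomorphic functions. We then prove a recognition theorem: one sentence singles out the full rings of plane domains among all complex algebras of holomorphic functions of one variable. Consequently, no proper subring of the entire functions that contains the complex polynomials is elementarily equivalent to the whole ring. The ring of differentially algebraic entire functions is also recognized by one sentence, and its theory has the complexity of second-order arithmetic.

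## 1. Introduction

### 1.1. Overview

Let $\mathcal O(U)$ be the ring of holomorphic functions on a domain $U\subset\mathbb C$. By a theorem of Bers [2], this ring determines $U$ up to conformal or anticonformal equivalence. Much of the function theory of $U$ is already visible in first-order sentences, which quantify only over elements of the ring. Robinson [8] proved that the theory of $\mathcal O(\mathbb C)$ is undecidable. Becker, Henson and Rubel [1] interpreted second-order arithmetic in the algebras $\mathcal O(U)$ and expressed many conformal invariants in their first-order language. Huuskonen [6] showed that the constants can be defined using the ring operations alone.

A function is *differentially algebraic* if it satisfies an equation
$$P(z,f,f',\ldots,f^{(r)})=0$$
with a nonzero polynomial $P$. Such functions form a subring $\mathcal D(U)\subset\mathcal O(U)$. Rubel [10] notes that $\mathcal D(\mathbb C)$ and $\mathcal O(\mathbb C)$ are not isomorphic, and records the following question as open. We know of no later answer.

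> Are the rings $\mathcal D(\mathbb C)$ and $\mathcal O(\mathbb C)$ elementarily equivalent?

The familiar ring-theoretic properties of $\mathcal O(\mathbb C)$, such as Helmer's theorem that finitely generated ideals are principal [5], come from the theorems of Weierstrass and Mittag-Leffler. Their status in $\mathcal D(\mathbb C)$ is tied to difficult problems on the growth and zeros of solutions of differential equations (see [9, 11]). Our argument avoids these problems.

The paper makes two contributions.

1. **Separation.** We answer Rubel's question in the negative. One explicit sentence separates $\mathcal D(U)$ from $\mathcal O(V)$ for all domains $U$ and $V$.
2. **Recognition.** We determine all algebras of holomorphic functions that satisfy a second sentence. They are exactly the rings $\mathcal O(\Omega)$, pulled back by a holomorphic map. We prove an analogous theorem for $\mathcal D(\mathbb C)$.

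### 1.2. Separation

The Taylor coefficients of a differentially algebraic function at a general point lie in a finitely generated field. This fails for
$$\sum_{n\geqslant0}\frac{(z-c)^n}{\sqrt{n!}}\tag{1.1}$$
at the point $c$. We express the existence of such a function by a sentence. For this we need one formula that extracts the $n$-th Taylor coefficient for all $n$ at once.

**Example 1.1.** Let $f=f_0+f_1z+f_2z^2+\cdots$. For every holomorphic $u$, the series $zu'-2u$ has no term in $z^2$. With $u=-f_0/2-f_1z$, it equals $f_0+f_1z$. Hence $f_2$ is the unique constant $a$ such that
$$z^3\ \text{ divides }\ f-az^2-(zu'-2u)\quad\text{for some }u.$$
The number $2$ occurs here only as a constant and through the function $m=z^2$, which solves $zm'=2m$. It can therefore be replaced by a quantified variable.

### 1.3. Recognition

Richards [7] studied axiomatic characterizations of rings of analytic functions, without restricting the axioms to first-order logic. The work closest to ours is [1], from which we take the idea of treating analysis inside the ring through points, values and second-order arithmetic. The definitions in [1] concern the full algebra, where interpolation is available. In a subring, the same formula may define a different set.

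We use formulas whose meaning can be controlled in an arbitrary subalgebra. In particular, our formula for the real line always defines a *superset* of $\mathbb R$, by the identity theorem. Since no field lies strictly between $\mathbb R$ and $\mathbb C$, one more axiom forces equality. The subalgebra can then quantify over all holomorphic functions, including those it does not contain.

### 1.4. Structure of the paper

Section 2 fixes the terminology and recalls the facts we use. The theorems are stated in Section 3. Section 4 defines differentiation and Taylor coefficients in the language of rings and proves the separation theorem. Section 5 defines the real line and proves the recognition theorems.

## 2. Preliminaries

A *domain* is a nonempty connected open subset of $\mathbb C$, and $\mathbb N=\{0,1,2,\ldots\}$. Complex numbers are identified with constant functions.

### 2.1. Differential algebra

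**Definition 2.1 (Differentially algebraic functions).** We denote by $\mathcal D(U)$ the set of $f\in\mathcal O(U)$ such that $P(z,f,\ldots,f^{(r)})=0$ for some $r$ and some nonzero $P\in\mathbb C[z,Y_0,\ldots,Y_r]$.

Equivalently, $\mathbb C(z,f,f',\ldots)$ has finite transcendence degree over $\mathbb C$. It follows that $\mathcal D(U)$ is a $\mathbb C[z]$-algebra closed under differentiation. It also contains every quotient of two of its elements that is holomorphic on $U$. The ring $\mathcal D(\mathbb C)$ is invariant under affine changes of $z$.

**Example 2.2 (Lattices).** The Weierstrass function $\sigma_\Lambda$ of a lattice $\Lambda\subset\mathbb C$ is entire and has zero set $\Lambda$. It belongs to $\mathcal D(\mathbb C)$, because $\wp=-(\sigma_\Lambda'/\sigma_\Lambda)'$ satisfies $(\wp')^2=4\wp^3-g_2\wp-g_3$.

The next lemma is classical (cf. [4]).

**Lemma 2.3.** *For $f\in\mathcal D(U)$ there is a nonzero $S\in\mathcal O(U)$ with the following property. If $S(x)\neq0$, then all the numbers $f^{(k)}(x)$ lie in one finitely generated subfield of $\mathbb C$.*

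*Proof.* Choose $P$ as in Definition 2.1 with $r$ minimal, and then with minimal degree in $Y_r$. This degree is positive. By minimality,
$$S:=\frac{\partial P}{\partial Y_r}(z,f,\ldots,f^{(r)})$$
is not identically zero. Let $L_0$ be the field generated by the coefficients of $P$. Differentiating the equation $k\geqslant1$ times gives
$$S\,f^{(r+k)}\in L_0[z,f,\ldots,f^{(r+k-1)}].$$
If $S(x)\ne0$, induction on $k$ shows that all derivatives of $f$ at $x$ belong to $L_0(x,f(x),\ldots,f^{(r)}(x))$. ∎

### 2.2. Rings of functions and their constants

Unless stated otherwise, formulas and sentences are first-order, in the language $\{+,-,\cdot,0,1\}$. There is no symbol for $z$, for the derivative, or for the set of constants. Two rings are *elementarily equivalent* if they satisfy the same sentences. Divisibility and invertibility always refer to the ring under discussion.

**Definition 2.4 (Rings of functions).** A *ring of functions* on $U$ is a unital subring $R\subset\mathcal O(U)$ such that $R\cap\mathbb C$ is a field. If $\mathbb C\subset R$, we call $R$ an *algebra of functions*.

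By Picard's theorem, the formula
$$\kappa_0(f):\qquad f=0\ \vee\ f=1\ \vee\ \exists h\ \ f(f-1)h=1$$
defines $\mathbb C$ in every algebra of entire functions. For other domains we use the following result.

**Theorem 2.5 (Huuskonen [6]).** *There is a formula $\kappa(f)$ that defines the set of constant functions in $\mathcal O(V)$ for every domain $V$.*

**Remark 2.6.** Our sentences are built from a formula $\kappa$ for the constants. When we deduce properties of a ring from these sentences, we assume nothing about $\kappa$. Theorem 2.5 is used only to verify that the sentences hold in $\mathcal O(V)$. For $V=\mathbb C$ one can take $\kappa=\kappa_0$, so the answer to Rubel's question does not depend on Theorem 2.5.

**Notation 2.7.** For a nonconstant holomorphic map $g\colon U\to\Omega$ between domains and a subring $A\subset\mathcal O(\Omega)$, put
$$g^*A:=\{\varphi\circ g\mid\varphi\in A\}.$$
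By the identity theorem, $g^*A$ is isomorphic to $A$.

## 3. Main results

### 3.1. Separating differentially algebraic functions

**Theorem 3.1 (Separation).** *There is a sentence $\Phi_{\rm sep}$ such that*

1. *$\Phi_{\rm sep}$ holds in $\mathcal O(V)$ for every domain $V$;*
2. *every ring of functions satisfying $\Phi_{\rm sep}$ contains a function that is not differentially algebraic.*

*In particular, $\mathcal D(U)$ and $\mathcal O(V)$ are not elementarily equivalent for any domains $U$ and $V$.*

### 3.2. Recognizing an algebra

**Theorem 3.2 (Recognition of the full rings).** *There is a sentence $\Phi_{\rm hol}$ such that, for every algebra of functions $R$ on a domain $U$, the following are equivalent:*

1. *$R$ satisfies $\Phi_{\rm hol}$;*
2. *$R=g^*\mathcal O(\Omega)$ for some domain $\Omega$ and some nonconstant holomorphic map $g\colon U\to\Omega$.*

**Corollary 3.3.** *Let $R$ be a ring with $\mathbb C[z]\subset R\subset\mathcal O(\mathbb C)$. If $R$ is elementarily equivalent to $\mathcal O(V)$ for some domain $V$, then $R=\mathcal O(\mathbb C)$.*

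Thus the negative answer to Rubel's question persists when differential algebraicity is replaced by any other condition that defines a proper $\mathbb C[z]$-subalgebra.

**Theorem 3.4 (Recognition of $\mathcal D(\mathbb C)$).**

1. *There is a sentence $\Phi_{\rm da}$ that holds in an algebra of functions $R$ on $U$ if and only if $R=g^*\mathcal D(\mathbb C)$ for some nonconstant $g\in\mathcal O(U)$.*
2. *The subring $\mathcal D(\mathbb C)$ is definable without parameters in $\mathcal O(\mathbb C)$.*
3. *The theory of $\mathcal D(\mathbb C)$ is many-one equivalent to the theory of $(\mathbb R;+,\cdot,\mathbb N)$, that is, to true second-order arithmetic.*

**Remark 3.5 (The hypotheses).**

- Theorem 3.1 needs a condition on $R\cap\mathbb C$. As an abstract ring, $\mathcal O(V)$ embeds in $\mathbb C$, since it is an integral domain of characteristic zero and cardinality $2^{\aleph_0}$.
- Theorem 3.2 and Corollary 3.3 fail without the assumption $\mathbb C\subset R$. By the Löwenheim–Skolem theorem, $\mathcal O(\mathbb C)$ has a countable elementary subring containing $z$.
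- The map $g$ cannot be omitted, since the even entire functions form an algebra isomorphic to $\mathcal O(\mathbb C)$.

## 4. Separation via Taylor coefficients

Throughout this section, $R$ is a ring of functions on $U$.

### 4.1. Coordinates and differentiation

For $g\in R$, consider the definable sets
$$K:=\{c\in R\mid\kappa(c)\},\qquad \Omega:=\{c\in K\mid g-c\text{ is not a unit}\}.$$
Let $\operatorname{Der}(f,h)$ be the formula
$$\forall c\in\Omega\ \ \exists a,b\in K\colon\quad (g-c)^2\mid f-a-b(g-c)\ \ \text{ and }\ \ (g-c)\mid h-b.$$
Our first two axioms are first-order conditions on the pair $(R,g)$.

**(A1)** $K$ is a subfield of $R$ containing a square root of $-1$. For every $f\notin K$ there is $c\in K$ such that $f-c$ is not a unit.

**(A2)** $g\notin K$, and for every $f$ there is $h$ such that $\operatorname{Der}(f,h)$ holds.

**Lemma 4.1.** *If (A1) holds, then $\mathbb Q(i)\subset K=R\cap\mathbb C$.*

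*Proof.* The only square roots of $-1$ in $\mathcal O(U)$ are $\pm i$, so $\mathbb Q(i)\subset K$. Suppose that $f\in K$ is nonconstant. Its image is open, so it takes a value $q\in\mathbb Q(i)$. Then $f-q$ is a nonzero noninvertible element of the field $K$, which is impossible. Hence $K\subset R\cap\mathbb C$.

If $\lambda\in(R\cap\mathbb C)\setminus K$, then $\lambda-c$ is a unit for every $c\in K$, because $R\cap\mathbb C$ is a field. This contradicts (A1). ∎

**Lemma 4.2.** *Assume (A1) and (A2).*

1. *The function $g$ is nonconstant, and the set $U_0:=\{x\in U\mid g(x)\in K,\ g'(x)\ne0\}$ is dense in $U$.*
2. *For $f\in R$ and $c\in\Omega$ there is a unique element $f[c]\in K$ such that $(g-c)\mid f-f[c]$.*
3. *If $g(x)\in K$, then $g(x)\in\Omega$ and $f[g(x)]=f(x)$ for all $f\in R$.*
4. *$\operatorname{Der}(f,h)$ holds if and only if $f'=hg'$.*

*Proof.* (1) By Lemma 4.1 and (A2), $g$ is nonconstant. Every nonempty open subset of $U$ contains a disc on which $g'\neq0$. The image of this disc is open and therefore meets $\mathbb Q(i)$.

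(2) Existence follows from (A2). If there were two values, the nonunit $g-c$ would divide a nonzero element of $K$.

(3) The function $g-g(x)$ vanishes at $x$, so it is not a unit. Its multiple $f-f[g(x)]$ also vanishes at $x$.

(4) Suppose that $\operatorname{Der}(f,h)$ holds. Let $x\in U_0$, and take $a,b$ corresponding to $c=g(x)$. The two divisibility relations give $f'(x)=bg'(x)$ and $h(x)=b$. So $f'=hg'$ on $U_0$, and hence on $U$.

Conversely, let $f'=hg'$. By (A2), $\operatorname{Der}(f,h_1)$ holds for some $h_1$. Then $h_1g'=hg'$, so $h_1=h$. ∎

**Notation 4.3.** Under (A1) and (A2), we write $\partial f:=f'/g'$. By Lemma 4.2, $\partial$ is a derivation of $R$, and both $\partial$ and $(f,c)\mapsto f[c]$ are definable from $g$. We use these symbols inside formulas as abbreviations.

**Example 4.4 (Standard pairs).** Let $R=\mathcal O(V)$, or let $R=\mathcal D(V)$ with $V=\mathbb C$ and $\kappa=\kappa_0$. In both cases take $g=z$. Then $K=\mathbb C$ and $\Omega=V$, and (A1) holds. Axiom (A2) holds because $R$ is closed under differentiation and holomorphic quotients. Here $f[c]=f(c)$ and $\partial f=f'$. We call these the *standard pairs*.

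### 4.2. Extracting a coefficient

For $c\in\Omega$ write $t:=g-c$. Let $\operatorname{Coef}(f,c,n,m,a)$ be the formula
$$\exists u\colon\quad tm\ \mid\ f-am-(t\,\partial u-nu).$$

**Lemma 4.5.** *Let $n\in\mathbb N$.*

1. *Assume (A1) and (A2). Let $x\in U_0$ and $c=g(x)$, and expand $f=\sum f_kt^k$ in the local coordinate $t$ at $x$. If $a\in K$ and $\operatorname{Coef}(f,c,n,t^n,a)$ holds, then $a=f_n$.*
2. *Let $R=\mathcal O(V)$, $g=z$ and $c\in V$, and expand $f=\sum f_kt^k$ at $c$. Then $\operatorname{Coef}(f,c,n,\lambda t^n,f_n/\lambda)$ holds for every $\lambda\in\mathbb C\setminus\{0\}$.*

*Proof.* (1) Near $x$ we have $\partial=d/dt$. If $u=\sum u_kt^k$, then
$$t\,\partial u-nu=\sum_k(k-n)u_kt^k$$
has no term in $t^n$. Neither does a multiple of $t^{n+1}$. Hence $f_n-a=0$.

(2) Take $u=\sum_{k<n}f_kt^k/(k-n)$. Then
$$f-f_nt^n-(t\,\partial u-nu)=f-\sum_{k\leqslant n}f_kt^k,$$
which is divisible by $\lambda t^{n+1}$ in $\mathcal O(V)$. ∎

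### 4.3. The separating sentence

Consider the following axiom, in which again $t=g-c$.

**(B)** For every $c\in\Omega$ there is $f$ with $f[c]=1$ and with the following property. Whenever $n\in K$, $m\ne0$ and $t\,\partial m=nm$, there are $a,b\in K$ such that
$$\operatorname{Coef}(f,c,n,m,a),\qquad \operatorname{Coef}(f,c,n+1,tm,b),\qquad (n+1)b^2=a^2.$$

We define
$$\Phi_{\rm sep}:=\exists g\ \big(\text{(A1)}\wedge\text{(A2)}\wedge\text{(B)}\big).$$

*Proof of Theorem 3.1.* (1) Let $R=\mathcal O(V)$ and $g=z$. By Example 4.4, only (B) needs to be checked. Given $c\in V$, let $f$ be the restriction to $V$ of the entire function (1.1).

Suppose that $m\ne0$ and $tm'=nm$. Comparing the lowest terms at $c$ shows that $n$ is the order of $m$ at $c$. So $n\in\mathbb N$, and $m=\lambda t^n$ with $\lambda\ne0$. By Lemma 4.5(2), the numbers
$$a=\frac1{\lambda\sqrt{n!}},\qquad b=\frac1{\lambda\sqrt{(n+1)!}}$$
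meet the requirements.

(2) Suppose that $R\subset\mathcal D(U)$ satisfies $\Phi_{\rm sep}$, with witness $g$. Apply Lemma 2.3 to $g$. Since $U_0$ is dense, we can choose $x\in U_0$ at which the Taylor coefficients of $g$ lie in a finitely generated field. Put $c=g(x)$, take $f$ from (B), and write $f=\sum f_kt^k$ near $x$. By Lemma 4.2(3), $f_0=1$. For each $n\in\mathbb N$, apply (B) with $m=t^n$. Lemma 4.5(1) gives
$$(n+1)f_{n+1}^2=f_n^2.$$
Thus all $f_n$ are nonzero, and
$$f_n/f_{n+1}=\pm\sqrt{n+1}.\tag{4.1}$$

The function $f$ was chosen after $x$, so $x$ may be a zero of the function $S$ attached to $f$ by Lemma 2.3. Lemma 4.6 below shows that the Taylor coefficients of $f$ at $x$ nevertheless lie in a finitely generated field.

Let $L$ be a finitely generated field containing the Taylor coefficients of both $f$ and $g$ at $x$. Since $g'(x)\neq0$, inversion of the series $t=g-c$ gives $z-x\in L[[t]]$. Therefore $f_n\in L$ for all $n$. By (4.1), $L$ contains the square roots of all positive integers. This is impossible, since the algebraic numbers in a finitely generated field form a finite extension of $\mathbb Q$. ∎

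It remains to extend Lemma 2.3 to all points. This extension is also classical (see [3] for the underlying recursion), and we include a short proof.

**Lemma 4.6.** *For every $f\in\mathcal D(U)$ and every $x\in U$, the Taylor coefficients of $f$ at $x$ lie in a finitely generated subfield of $\mathbb C$.*

*Proof.* After a translation we may assume that $x=0$. Write $f=\sum a_kz^k$, and choose $P$ as in the proof of Lemma 2.3. For a series $y$, abbreviate $P(z,y,\ldots,y^{(r)})$ to $P(y)$. Put $P_j:=\partial P/\partial Y_j$. Since $P_r(f)\ne0$, the integer
$$\nu:=\min_{0\leqslant j\leqslant r}\big(\operatorname{ord}_0P_j(f)-j\big)$$
is well defined. Let $\gamma_j$ be the coefficient of $z^{\nu+j}$ in $P_j(f)$, taken to be zero if $\nu+j<0$. The polynomial
$$I(N):=\sum_{j=0}^r\gamma_j\,N(N-1)\cdots(N-j+1)$$
is nonzero, because some $\gamma_j$ is nonzero and the falling factorials have distinct degrees.

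For $N>r$, write $f=p_N+e_N$ with $p_N=\sum_{k<N}a_kz^k$. Taylor's formula for the polynomial $P$ gives
$$P(p_N)=P(f-e_N)=-\sum_{j=0}^rP_j(f)\,e_N^{(j)}+O\big(z^{2(N-r)}\big).$$
For all large $N$ we have $2(N-r)>N+\nu$ and $I(N)\neq0$. For these $N$, the coefficient of $z^{N+\nu}$ in $P(p_N)$ equals $-I(N)a_N$. Hence $a_N$ belongs to the field generated by $a_0,\ldots,a_{N-1}$, the $\gamma_j$, and the coefficients of $P$. Induction on $N$ completes the proof. ∎

## 5. Recognition via the real line

### 5.1. Overview

From now on, $R$ is an *algebra* of functions on $U$ and the pair $(R,g)$ satisfies (A1) and (A2). By Lemmas 4.1 and 4.2,
$$K=\mathbb C,\qquad g(U)\subset\Omega,\qquad f=f[\,\cdot\,]\circ g\quad\text{for all } f\in R.\tag{5.1}$$
So far, $\Omega$ is only a subset of $\mathbb C$, and $f[\,\cdot\,]$ is only a map $\Omega\to\mathbb C$. We proceed in three steps.

1. Define $\mathbb N$ and $\mathbb R$ inside $R$ (Section 5.2).
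2. Use real numbers as codes for arbitrary holomorphic functions (Section 5.3).
3. Require that the maps $f[\,\cdot\,]$ be exactly the coded functions of the desired class (Section 5.4).

### 5.2. Defining the integers and the reals

Characterizing integers through the equation $zf'=nf$ is a standard device in decision problems for differential equations (see, e.g., [3]).

**Lemma 5.1.** *The formula*
$$n\in K\ \wedge\ \forall c\in\Omega\ \ \exists f\neq0\colon\ (g-c)\,\partial f=nf$$
*defines $\mathbb N$ in $R$.*

*Proof.* For $n\in\mathbb N$, take $f=(g-c)^n$. Conversely, choose $x\in U_0$ and $c=g(x)$. Comparing the lowest terms in the local coordinate $g-c$ shows that $n$ is the order of $f$ at $x$. ∎

Consequently, $\mathbb Z$ and $\mathbb Q$ are definable. Let $T$ be the definable set of all $\tau\in K$ such that either $\tau\in\mathbb Q$ or
$$\exists p\in\Omega\ \ \forall f\colon\quad\Big(\forall c\in\Omega\cap(p+\mathbb Z+\mathbb Z\tau)\colon\ f[c]=0\Big)\ \Longrightarrow\ f=0.\tag{5.2}$$

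**(A3)** $T$ is a proper subfield of $K$.

**Lemma 5.2.**

1. *We always have $\mathbb R\subset T$. If (A3) holds, then $T=\mathbb R$.*
2. *The standard pairs satisfy (A3).*

*Proof.* (1) Let $\tau$ be a real irrational number. Choose $x\in U_0$ and put $p=g(x)$. The group $\mathbb Z+\mathbb Z\tau$ is dense in $\mathbb R$, and $g$ is invertible near $x$. Hence there are points $x_k\ne x$ with $x_k\to x$ and $g(x_k)\in p+\mathbb Z+\mathbb Z\tau$.

If $f$ satisfies the hypothesis in (5.2), then $f(x_k)=0$ by (5.1). By the identity theorem, $f=0$. Thus $\tau\in T$. The second assertion follows because $\mathbb R$ is a maximal proper subfield of $\mathbb C$.

(2) Let $\tau\notin\mathbb R$, so that $\Lambda=\mathbb Z+\mathbb Z\tau$ is a lattice. For every $p$, the function $\sigma_\Lambda(z-p)$ is a nonzero element of $R$ by Example 2.2, and it vanishes on $\Omega\cap(p+\Lambda)$. So (5.2) fails. Together with (1), this gives $T=\mathbb R$. ∎

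Under (A1)–(A3), the ring therefore defines the structure $(\mathbb C;+,\cdot,\mathbb R,\mathbb N,\Omega)$, with the usual $\mathbb R$ and $\mathbb N$. The order of $\mathbb R$ is definable using squares, and so is the absolute value on $\mathbb C$. Hence openness of $\Omega$ is expressible. The usual $\varepsilon$–$\delta$ formulas also express complex differentiability and the derivative of any definable map.

### 5.3. Coding holomorphic functions

The next lemma is a standard coding argument. It uses a square root $i$ of $-1$ as a parameter. It is valid for either root, so in our sentences this parameter is simply quantified existentially.

**Lemma 5.3.** *In $(\mathbb C;+,\cdot,\mathbb R,\mathbb N,i)$ there is a definable family of partial maps $\varphi_{r,k}$ from $\mathbb C$ to $\mathbb C$, indexed by $r\in\mathbb R$ and $k\in\mathbb N$, with the following property. For every open set $\Omega$ and every sequence $(\psi_k)$ of continuous functions on $\Omega$, there is $r$ such that $\varphi_{r,k}|_\Omega=\psi_k$ for all $k$.*

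*Proof.* Computable relations are definable in $(\mathbb N;+,\cdot)$. Hence the family of sets
$$A_r:=\{n\in\mathbb N\mid\lfloor4^{n+1}r\rfloor\text{ is odd}\}$$
is definable. Every $A\subset\mathbb N$ occurs in this family, with $r=\sum_{n\in A}4^{-n-1}$. Using a computable bijection, we regard $A_r$ as a subset of $\mathbb N\times\mathbb Q(i)\times\mathbb Q(i)\times\mathbb N_{>0}$.

Define $\varphi_{r,k}(c)=v$ if $v$ is the unique complex number such that
$$\forall j\geqslant1\ \ \exists q,w\in\mathbb Q(i)\colon\quad (k,q,w,j)\in A_r,\quad |q-c|<1/j,\quad |w-v|<2/j.\tag{5.3}$$
Given $(\psi_k)$, choose $r$ with
$$A_r=\{(k,q,w,j)\mid q\in\Omega,\ |\psi_k(q)-w|<1/j\}.$$
Let $c\in\Omega$. By continuity of $\psi_k$ and density of $\mathbb Q(i)$, the number $v=\psi_k(c)$ satisfies (5.3). Conversely, if $v$ satisfies (5.3), there are $q_j\in\Omega$ with $q_j\to c$ and $|\psi_k(q_j)-v|<3/j$. So $v=\psi_k(c)$. ∎

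The condition that $\varphi_{r,k}$ is defined and complex differentiable at every point of $\Omega$ is first-order. Thus, when (A1)–(A3) hold and $\Omega$ is open, formulas about $R$ can quantify over *all* holomorphic functions on $\Omega$, and over all sequences of them. They can refer to values, sums, products and derivatives of these functions.

In particular, connectedness of $\Omega$ is expressible. It says that every holomorphic function $\varphi$ on $\Omega$ with $\varphi^2=\varphi$ is identically $0$ or identically $1$.

**Lemma 5.4.** *Assume (A1)–(A3), and let $\Omega$ be a domain. Then differential algebraicity of a coded function $\varphi\in\mathcal O(\Omega)$ is expressed by a formula that does not depend on $R$ or $\Omega$.*

*Proof.* List all monomials in the variables $X_0,X_1,\ldots$ computably and without repetition as $M_0=1,M_1,\ldots$. Choose computable functions $p,v$ such that $M_j=M_{p(j)}X_{v(j)}$ for $j\geqslant1$.

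Consider the statement that there exist $N\in\mathbb N$ and sequences $(\xi_k),(\mu_j),(\lambda_j),(\eta_j)$ in $\mathcal O(\Omega)$ such that

- $\xi_0=z$, $\xi_1=\varphi$, and $\xi_{k+1}=\xi_k'$ for $k\geqslant1$;
- $\mu_0=1$, and $\mu_j=\mu_{p(j)}\xi_{v(j)}$ for $j\geqslant1$;
- $\lambda_j'=0$ for all $j$, and $\lambda_j\ne0$ for some $j<N$;
- $\eta_0=0$, $\eta_{j+1}=\eta_j+\lambda_j\mu_j$ for all $j$, and $\eta_N=0$.

By Lemma 5.3, this statement is first-order. By induction on the degree of $M_j$, the first two conditions force $\mu_j=M_j(z,\varphi,\varphi',\ldots)$. The last two say that finitely many of these monomials are linearly dependent over $\mathbb C$. This is Definition 2.1. ∎

### 5.4. The recognizing sentences

By Section 5.3, the following axioms are first-order.

**(A4)** $\Omega$ is open and connected, and $f[\,\cdot\,]$ is holomorphic on $\Omega$ for every $f$.

**(H)** Every $\varphi\in\mathcal O(\Omega)$ equals $f[\,\cdot\,]$ for some $f$.

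**(D)** $\Omega=K$, and a function $\varphi\in\mathcal O(\Omega)$ equals $f[\,\cdot\,]$ for some $f$ if and only if it is differentially algebraic.

Let $\mathrm A(g)$ be the conjunction of (A1)–(A4), and put
$$\Phi_{\rm hol}:=\exists g\ \big(\mathrm A(g)\wedge\text{(H)}\big),\qquad \Phi_{\rm da}:=\exists g\ \big(\mathrm A(g)\wedge\text{(D)}\big).$$
In $\Phi_{\rm da}$, and throughout the proof of Theorem 3.4, we take $\kappa=\kappa_0$.

*Proof of Theorem 3.2.* Suppose that $g$ witnesses $\Phi_{\rm hol}$ in $R$. By Lemmas 5.1–5.3, the axioms (A4) and (H) have their stated meaning. So $\Omega$ is a domain, and
$$\{f[\,\cdot\,]\mid f\in R\}=\mathcal O(\Omega).$$
Now (5.1) gives $R=g^*\mathcal O(\Omega)$.

Conversely, $g^*\mathcal O(\Omega)$ is isomorphic to $\mathcal O(\Omega)$. The pair $(\mathcal O(\Omega),z)$ satisfies (A1)–(A3) by Example 4.4 and Lemma 5.2. It satisfies (A4) and (H) because $f[\,\cdot\,]=f$. ∎

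*Proof of Corollary 3.3.* The ring $R$ satisfies $\Phi_{\rm hol}$, so $R=g^*\mathcal O(\Omega)$ for an entire function $g$. Since $z\in R$, we have $z=\varphi\circ g$ for some $\varphi$. Hence $g$ is injective, and therefore affine. It follows that $\Omega=\mathbb C$ and $R=\mathcal O(\mathbb C)$. ∎

*Proof of Theorem 3.4.* (1) If $g$ witnesses $\Phi_{\rm da}$, then Lemma 5.4 and (5.1) give $R=g^*\mathcal D(\mathbb C)$. Conversely, the pair $(\mathcal D(\mathbb C),z)$ satisfies (A1)–(A3) by Example 4.4 and Lemma 5.2. It satisfies (A4) and (D) because $f[\,\cdot\,]=f$.

(2) In $\mathcal O(\mathbb C)$, consider the formula
$$\exists g\ \big(\mathrm A(g)\ \wedge\ f[\,\cdot\,]\text{ is differentially algebraic}\big).$$
The element $g=z$ satisfies $\mathrm A(g)$. Any $g$ satisfying $\mathrm A(g)$ is injective, by (5.1) applied to the function $z$. So $g$ is affine and $f[\,\cdot\,]=f\circ g^{-1}$. Since $\mathcal D(\mathbb C)$ is invariant under affine substitutions, the formula defines $\mathcal D(\mathbb C)$.

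(3) In $\mathcal D(\mathbb C)$ there are elements $g$ satisfying (A1)–(A3), and each of them defines the usual $\mathbb R$ and $\mathbb N$. Relativizing quantifiers therefore gives a computable, truth-preserving translation of sentences about $(\mathbb R;+,\cdot,\mathbb N)$ into sentences about $\mathcal D(\mathbb C)$.

Conversely, $(\mathbb R;+,\cdot,\mathbb N)$ interprets $\mathbb C$ as $\mathbb R^2$. The formulas in Lemmas 5.3 and 5.4, with $\Omega=\mathbb C$, define in this structure the set of codes of differentially algebraic entire functions. Equality, addition and multiplication of coded functions are defined pointwise. This interprets $\mathcal D(\mathbb C)$ and gives the translation in the other direction. ∎

**Remark 5.5.** Our sentences express analytic properties of the rings. They do not decide whether particular ideal-theoretic properties of $\mathcal O(\mathbb C)$ pass to $\mathcal D(\mathbb C)$. For example, we do not know whether every finitely generated ideal of $\mathcal D(\mathbb C)$ is principal.
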